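\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\K}{\mathcal K}
\newcommand{\lk}{\ell k}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}

\title{A short proof of Cimasoni's formula\\ for the Conway potential function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small
\noindent\textbf{Abstract.} Cimasoni's formula expresses the Conway potential
function of a colored link through the Seifert matrices of a C-complex. We prove
it by twisting bands and reducing modulo primes. The argument needs no moves
between C-complexes and no axiomatic characterization of the potential function.

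\medskip
\noindent\textbf{Mathematics Subject Classification (2020).} 57K10, 57K14.

\medskip
\noindent\textbf{Keywords.} Conway potential function, colored link, C-complex,
Seifert matrix.\par}

\section{Introduction}

Let $L$ be a non-empty oriented link in $S^3$, and let $\sigma$ label each of its
components by one of the integers $1,\dots,n$. The pair $(L,\sigma)$ is a
\emph{colored link}; isotopies must respect orientations and colors. We do not
require every color to occur. Linking numbers with the $n$ monochromatic sublinks
map the group of $L$ to $\Z^n$. This leads to an Alexander polynomial in $n$
variables, known only up to a sign and a monomial factor.

In 1970, \textsc{Conway} \cite{Con} described a normalization of this polynomial,
the \emph{potential function} $\nabla^\sigma_L$, together with local relations
that serve to compute it. \textsc{Kauffman} \cite{Kau} obtained the one-variable
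case from a Seifert matrix in 1981, and two years later \textsc{Hartley}
\cite{Har} defined the general function by means of the Wirtinger presentation.
In 2004, \textsc{Cimasoni} \cite{Cim} extended Kauffman's formula to any number
of colors. The Seifert surface is replaced by a C-complex $F$, a notion due to
\textsc{Cooper} \cite{Coo}, and the formula equates $\nabla^\sigma_L$ with a
normalized determinant $\Omega_F$ built from linking numbers of curves on $F$.

Cimasoni's proof has two stages. The first shows that $\Omega_F$ depends only on
the link, by listing moves that connect any two C-complexes. The list turned out
to be incomplete, and \textsc{Davis}, \textsc{Martin} and \textsc{Otto}
\cite{DMO} repaired this stage in 2021 by adding a move. The second stage checks
the axioms in \textsc{Murakami}'s characterization of the potential function
\cite{Mur}, among them a seven-term relation on three strands. \textsc{Jiang}
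\cite{Jia} found simpler axioms that can be used instead; they still include a
three-strand relation.

The proof in this paper has neither stage. It is an induction on the rank of
$H_1(F)$. By the ordinary skein relation and the induction hypothesis, twisting a
band of $F$ does not change the difference $\Omega_F-\nabla^\sigma_L$. Now give
the variables values in a finite field $\Fp$. Twists add arbitrary integers to
the diagonal of the matrix, so they can make it singular over $\Fp$. A vector in
its kernel produces a non-zero twisted homology class in the link complement, and
this forces the potential function to vanish too. The difference is therefore
zero modulo all large primes, and so it is zero.

Several ingredients are old. Lemmas~\ref{tree} and~\ref{twist} are computations of
the kind used in \cite{Kau,Cim} to verify local relations. The chain in
Lemma~\ref{cycle} comes from the way Cooper \cite{Coo} and Cimasoni and
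\textsc{Florens} \cite{CF} present the Alexander module using a C-complex. That
approach gives the formula up to units of the ring $R$ below; we need only a
small part of it, which we prove. To my knowledge, the new point is that twisting
and reduction modulo $p$ turn a mere vanishing statement into an exact identity.
Like the statement of the theorem, the proof takes Hartley's invariant as given.
It is not an independent construction of that invariant.

\section{The potential function of a colored link}

From now on we omit $\sigma$ from the notation. Put
\[
z_i=t_i-t_i^{-1},\qquad
R=\Z[t_1^{\pm1},\dots,t_n^{\pm1},z_1^{-1},\dots,z_n^{-1}].
\]
By $\nabla_L$ we mean Hartley's invariant, with the variable $t_i$ assigned to
every component of color $i$. We use the following four facts about it.
\begin{itemize}
\item[(P1)] Take a connected diagram of $L$ with $m$ crossings, in which each
component passes under at least once. Let $J$ be the $m\times m$ matrix of Fox
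derivatives of the Wirtinger relators, each generator of color $i$ being sent to
$t_i^2$. Then $\nabla_L$ is a minor of $J$ of size $m-1$, multiplied by a signed
monomial and divided by some $t_i^2-1$. In particular $\nabla_L\in R$.
\item[(P2)] For the unknot of color $i$, $\nabla_L=z_i^{-1}$.
\item[(P3)] If $L_+$, $L_-$, $L_0$ differ only at a crossing of two strands of
color $i$, which is respectively positive, negative and smoothed, then
$\nabla_{L_+}-\nabla_{L_-}=z_i\nabla_{L_0}$.
\item[(P4)] Adding a small meridian circle, of any color, around a strand of
color $i$ multiplies $\nabla_L$ by $\eta z_i$, where $\eta=\pm1$ is their linking
number.
\end{itemize}
Fact (P1) is the definition \cite[(2.3), (2.4)]{Har}. The others are standard
consequences of it; see \cite{Har,Mur} and the relations listed in
\cite[\S1]{Jia}. There (P4) appears with $\eta=1$. The other sign follows from two
more relations in the same list: a split unknot makes $\nabla$ vanish, and
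$\nabla_{L_{++}}+\nabla_{L_{--}}=(t_it_j+t_i^{-1}t_j^{-1})\nabla_{L_{00}}$, where
$L_{++}$ and $L_{--}$ have a positive and a negative full twist in two parallel
strands of $L_{00}$ of colors $i,j$. Indeed, take one of these two strands on a
split unknot.

\begin{definition}
A \emph{C-complex} for $L$ is a connected union $F=F_1\cup\dots\cup F_n$ of
compact oriented embedded surfaces, where $\partial F_i$ is the sublink of color
$i$, such that no point lies on three of the surfaces and any two of them meet
only in clasps. The $F_i$ may be disconnected. A \emph{clasp} is an arc of
$F_i\cap F_j$ having a neighborhood $[-3,3]^3$, its \emph{box}, with coordinates
$(u,v,w)$ in which $F$ consists of
\[
F_i=\{u=0,\ w\le 1\}\quad\text{and}\quad F_j=\{v=0,\ w\ge -1\},
\]
the positive normals pointing towards increasing $u$ and $v$. The \emph{sign} of
the clasp is the sign of the intersection of $\partial F_i$ with $F_j$ in the box.
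It is symmetric in $i$ and $j$.
\end{definition}

We take the boxes disjoint and write $\partial F=L$. No $F_i$ has a closed
component, since such a component would contain no clasp and $F$ is connected.

To define the Seifert matrices, delete from $F$ the points that lie inside a box
but off its $w$-axis. What remains is a deformation retract $F^\circ$ of $F$. Let
$I=[-1,1]$, fix a small $\delta>0$, and define $h\colon I^n\times F^\circ\to S^3$
as follows. Outside the boxes, a point $y$ lies on a single surface $F_i$, and
$h(\tau,y)$ is $y$ moved by $\delta\tau_i$ in the normal direction. On the axis of
a box,
\[
h\bigl(\tau,(0,0,w)\bigr)=\bigl(\delta\tau_i\beta(w),\ \delta\tau_j\beta(-w),\ w\bigr),
\]
where $\beta\colon\mathbb R\to[0,1]$ is continuous, equals $1$ for $w\le1$, and
equals $0$ for $w\ge2$. For every color $l$ we have
\begin{equation}\label{h}
\begin{aligned}
h(\tau,y)\in F_l&\iff \tau_l=0\ \text{ and }\ y\in F_l,\\
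h(\tau,y)\in \partial F_l&\iff \tau_l=0\ \text{ and }\ y\in \partial F_l.
\end{aligned}
\end{equation}
So for $\epsilon\in\{\pm1\}^n$, the map $h(\epsilon,\cdot)$ pushes a cycle $x$ of
$F^\circ$ to a cycle $x^\epsilon$ of $S^3\setminus F$. Given a basis
$x_1,\dots,x_g$ of $H_1(F)$, the \emph{Seifert matrix} $A_F^\epsilon$ has entries
$\lk(x_r^\epsilon,x_s)$. A closed curve in $F^\circ$ is called a \emph{loop} if it
runs straight through each box that it enters and avoids $L$ outside the boxes.

\begin{theorem}[Cimasoni]
Let $F$ be any C-complex for a colored link $L$. Write $\sgn(F)$ for the product
of the signs of its clasps, $F\setminus F_i$ for $\bigcup_{j\ne i}F_j$, and
\[
A_F=\sum_{\epsilon\in\{\pm1\}^n}\epsilon_1\cdots\epsilon_n\,
t_1^{\epsilon_1}\cdots t_n^{\epsilon_n}\,A_F^\epsilon .
\]
Then
\[
\nabla_L(t_1,\dots,t_n)=\sgn(F)\prod_{i=1}^n
\bigl(t_i-t_i^{-1}\bigr)^{\chi(F\setminus F_i)-1}\det(-A_F).
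\]
\end{theorem}

\begin{example}
With one color, $F$ is a connected Seifert surface, $A=A_F^-$ is its Seifert
matrix and $A_F^+=A^T$. The theorem becomes Kauffman's formula
$(t-t^{-1})\nabla_L=\det(t^{-1}A-tA^T)$.
\end{example}

\begin{example}
The positive $(2,4)$ torus link, with two colors, bounds two discs with two
positive clasps. Here $A_F^{++}=A_F^{--}=(-1)$ and $A_F^{+-}=A_F^{-+}=(0)$. Putting
$k$ full twists in one disc, between the two clasps, gives links with potential
function
\[
t_1t_2+t_1^{-1}t_2^{-1}+k\,z_1z_2 .
\]
None of these functions is zero. But for any values of $t_1,t_2$ in
$\Fp\setminus\{0,\pm1\}$, one of them vanishes. The proof rests on this
phenomenon.
\end{example}

\section{Proof of the theorem}

Let $\Omega_F\in R$ be the right-hand side of the formula, and put
$D_F=\Omega_F-\nabla_{\partial F}$. We must show that $D_F=0$. Let $g$ be the rank
of $H_1(F)$ and $c_i$ the number of clasps on $F_i$. Since
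$1-g=\chi(F)=\chi(F_i)+\chi(F\setminus F_i)-c_i$, we can write
\begin{equation}\label{omega}
\Omega_F=\sgn(F)\prod_{i=1}^n z_i^{\,c_i-\chi(F_i)}\,\det B_F,
\qquad\text{where}\quad B_F=\frac{-A_F}{z_1\cdots z_n}.
\end{equation}

Call a C-complex a \emph{tree} if the components of all the $F_i$ are discs, and
the graph with these discs as vertices and the clasps as edges is a tree. Such a
complex is contractible. A \emph{band} of color $i$ is a rectangle in $F_i$,
disjoint from the boxes, which meets $\partial F_i$ in two opposite sides.
Removing it amounts to cutting $F_i$ along an arc, the \emph{cocore} of the band.

\begin{lemma}\label{bands}
Every C-complex $F$ has $g$ disjoint bands whose removal leaves a tree.
\end{lemma}

\begin{proof}
The boxes meet $F_i$ in disjoint half-discs along $\partial F_i$. So each
component of each $F_i$ can be cut into a single disc along arcs that avoid the
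boxes. The graph of the resulting discs and clasps is connected; choose a spanning
tree. For each clasp outside it, cut one of its two discs along an arc that
surrounds the corresponding half-disc. The piece cut off is a new leaf of the
graph, so we end with a tree. Each cut raises $\chi(F)$ by one, from $1-g$ to $1$.
\end{proof}

Fix such bands. As basis of $H_1(F)$ we take loops $x_1,\dots,x_g$ such that $x_r$
runs once along the $r$-th band and misses the others.

\begin{lemma}\label{tree}
If $F$ is a tree, then $D_F=0$.
\end{lemma}

\begin{proof}
The matrix $B_F$ is empty, with determinant $1$. For a single disc, the claim is
(P2). Otherwise $F$ is obtained from a smaller tree by adding a disc of some color
$j$, with one clasp, of sign $\eta$, on a disc of color $i$. The new disc meets the
old link in one point, transversally, so its boundary is a meridian. By (P4), the
addition multiplies $\nabla$ by $\eta z_i$. It also raises each of $c_i$, $c_j$ and
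$\chi(F_j)$ by one, so by \eqref{omega} it multiplies $\Omega$ by $\eta z_i$. Now
use induction on the number of discs.
\end{proof}

We call a full twist of a band \emph{positive} if it creates two positive
crossings between the edges of the band, oriented as parts of $L$.

\begin{lemma}\label{twist}
Suppose the $r$-th band has color $i$. Let $F^+$ be obtained from $F$ by giving it
a positive full twist, and $F^0$ by removing it. Then $B_{F^+}$ is $B_F$ with $1$
added to the $(r,r)$ entry, and
\[
D_{F^+}-D_F=z_i\,D_{F^0}.
\]
\end{lemma}

\begin{proof}
The edges of the band run in opposite directions, while $x_r$ and $x_r^\epsilon$
run in the same direction. So the twist lowers $\lk(x_r^\epsilon,x_r)$ by one for
every $\epsilon$, and it changes no other entry. As
$\sum_\epsilon\prod_l\epsilon_lt_l^{\epsilon_l}=z_1\cdots z_n$, the first claim
follows.

The complex $F^0$ is connected, and the $x_s$ with $s\neq r$ form a basis of its
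first homology. Expanding along the $r$-th row gives
$\det B_{F^+}-\det B_F=\det B_{F^0}$. The three complexes have the same clasps, and
removing the band raises $\chi(F_i)$ by one. Hence
$\Omega_{F^+}-\Omega_F=z_i\Omega_{F^0}$ by \eqref{omega}.

Finally, switching one of the two new crossings of $\partial F^+$ gives
$\partial F$, and smoothing it gives $\partial F^0$. Hence
$\nabla_{\partial F^+}-\nabla_{\partial F}=z_i\nabla_{\partial F^0}$ by (P3).
\end{proof}

For the next two lemmas, let $\varphi\colon R\to\Fp$ be a ring homomorphism. We
keep the names $t_i$ and $z_i$ for their images, which are non-zero. Let
$X=S^3\setminus L$, and let $\K_\varphi$ be the local system on $X$ with fiber $\Fp$
and monodromy $t_i^2$ around the positive meridians of color $i$.

\begin{lemma}\label{cycle}
If $\det\varphi(B_F)=0$, then $H_1(X;\K_\varphi)\neq0$.
\end{lemma}

\begin{proof}
Put $W=S^3\setminus F$. Linking with $\partial F_l$ is intersection with $F_l$. So
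we may trivialize $\K_\varphi$ over $W$ in such a way that crossing $F_l$ positively
multiplies coefficients by $t_l^2$. We first construct, for each loop $x$, a
twisted $2$-chain $\Sigma_x$ in $X$ with
\begin{equation}\label{boundary}
\partial\Sigma_x=\sum_\epsilon\epsilon_1\cdots\epsilon_n\,
t_1^{\epsilon_1}\cdots t_n^{\epsilon_n}\,x^\epsilon .
\end{equation}

In the cube $I^n$, consider the integral $0$-chain
$V=\partial I\times\dots\times\partial I=\sum_\epsilon\epsilon_1\cdots\epsilon_n[\epsilon]$.
Replacing its $i$-th factor by $I$ gives a $1$-chain $E_i$ with $\partial E_i=V$.
Replacing its $i$-th and $j$-th factors by $I$ gives a $2$-chain $Q_{ij}$, which we
orient so that $\partial Q_{ij}=E_j-E_i$. Let $s_q\in S^1$ be the parameters, in
cyclic order, at which $x$ passes through the center of a box. Then $x$ maps the
arc $\gamma_q=[s_{q-1},s_q]$ into the interior of one surface $F_{i_q}$. Define a
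chain in $I^n\times S^1$ by
\[
S=\sum_q E_{i_q}\times\gamma_q-\sum_q Q_{i_qi_{q+1}}\times s_q .
\]
(If $x$ enters no box and lies on $F_i$, take $S=E_i\times S^1$.) The terms over
each $s_q$ cancel in the boundary, leaving $\partial S=V\times S^1$.

Map $S$ to $S^3$ by $(\tau,s)\mapsto h(\tau,x(s))$. On the support of $S$, a
coordinate $\tau_l$ can vanish only when $x(s)$ is in the interior of $F_l$. By
\eqref{h}, the image therefore avoids $L$, and it crosses $F_l$ exactly where
$\tau_l$ changes sign, positively as $\tau_l$ increases. Consequently the function
$\prod_l t_l^{\sgn(\tau_l)}$ defines a flat section of the pull-back of
$\K_\varphi$ to the support of $S$. The image of $S$, with this section as
coefficient, is a chain $\Sigma_x$ satisfying \eqref{boundary}.

By hypothesis there is a non-zero row vector $\xi\in\Fp^{\,g}$ with
$\xi\,\varphi(A_F)=0$. Put $\Sigma=\sum_r\xi_r\Sigma_{x_r}$, and consider the exact
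sequence
\[
H_2(X;\K_\varphi)\longrightarrow H_2(X,W;\K_\varphi)
\overset{\partial}{\longrightarrow}H_1(W;\Fp).
\]
By \eqref{boundary}, the linking number of $\partial\Sigma$ with $x_s$ is the $s$-th
entry of $\xi\,\varphi(A_F)$, which is zero. By Alexander duality,
$\partial[\Sigma]=0$.

On the other hand $[\Sigma]\ne0$. To see this, choose $r$ with $\xi_r\neq0$. Let $i$
be the color of the $r$-th band and $a$ its cocore without endpoints. This arc is
properly embedded in $X$ and misses $W$, so intersection with it gives a map
\[
H_2(X,W;\K_\varphi)\longrightarrow H_2(X,X\setminus a;\K_\varphi)\cong\Fp .
\]
The chains $\Sigma_{x_s}$ with $s\ne r$ miss $a$. Near $a$, the map $h$ does not
depend on the $\tau_l$ with $l\ne i$. So $\Sigma_{x_r}$ consists there of $2^{n-1}$
copies of one strip, which meets $a$ once, transversally. On the positive side of
$F_i$ their coefficients add up to $t_i\prod_{l\neq i}z_l\neq0$. Thus $[\Sigma]$ has
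non-zero image.

Exactness now gives $H_2(X;\K_\varphi)\neq0$. As $X$ has the homotopy type of a
finite $2$-complex with Euler characteristic zero, the twisted homology satisfies
$\dim H_1=\dim H_0+\dim H_2>0$.
\end{proof}

\begin{lemma}\label{fox}
If $H_1(X;\K_\varphi)\neq0$, then $\varphi(\nabla_L)=0$.
\end{lemma}

\begin{proof}
The Wirtinger presentation computes this group as the middle homology of a complex
$\Fp^{\,m}\to\Fp^{\,m}\to\Fp$. The first map has matrix $\varphi(J)$. The second has
entries $t_i^2-1\neq0$, so its kernel has dimension $m-1$. Hence $\varphi(J)$ has
rank less than $m-1$, and (P1) applies.
\end{proof}

\begin{proof}[Proof of the theorem]
We use induction on $g$, for all colored links at once. If $g=0$, then $D_F=0$ by
Lemmas~\ref{bands} and~\ref{tree}. Let $g\ge1$. For $k\in\Z^g$, let $F(k)$ be $F$
with $k_r$ positive full twists added to the $r$-th band for each $r$. Removing one
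of the $g$ bands of $F(k)$ leaves a C-complex whose first homology has rank $g-1$.
So Lemma~\ref{twist} and the induction hypothesis give
\[
B_{F(k)}=B_F+\diag(k_1,\dots,k_g)\quad\text{and}\quad D_{F(k)}=D_F
\qquad\text{for all }k\in\Z^g .
\]

Let $\varphi\colon R\to\Fp$ be any homomorphism. Choose each integer $k_r$ so that
the $r$-th row of $\varphi(B_{F(k)})$ has sum zero. This matrix is then singular.
Hence $\varphi(\Omega_{F(k)})=0$ by \eqref{omega}, and
$\varphi(\nabla_{\partial F(k)})=0$ by Lemmas~\ref{cycle} and~\ref{fox}. Therefore
$\varphi(D_F)=\varphi(D_{F(k)})=0$.

Now fix integers $\theta_1,\dots,\theta_n\geq2$. For every prime
$p>\max_i\theta_i^2$, the substitution $t_i\mapsto\theta_i$ defines a homomorphism
$R\to\Fp$. So all large primes divide the numerator of the rational number
$D_F(\theta_1,\dots,\theta_n)$, which must be zero. A rational function that
vanishes on $\{2,3,\dots\}^n$ is zero, so $D_F=0$.
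\end{proof}

\section{Applications}

The invariance of $\Omega_F$ is the first stage of the proof in \cite{Cim,DMO}. Here
it comes last, as a consequence of the theorem and the invariance of Hartley's
function.

\begin{proposition}
If $F$ and $F'$ are C-complexes for isotopic colored links, then
$\Omega_F=\Omega_{F'}$. \qed
\end{proposition}

The argument also characterizes the potential function without any three-strand
relation, using instead a condition on its zeros.

\begin{proposition}
Let $L\mapsto\nabla'_L\in R$ be an invariant of colored links satisfying {\rm(P2)},
{\rm(P3)} and {\rm(P4)}. Suppose that $\varphi(\nabla'_L)=0$ for every prime $p$ and
every homomorphism $\varphi\colon R\to\Fp$ with
$H_1(S^3\setminus L;\K_\varphi)\neq0$. Then $\nabla'=\nabla$.
\end{proposition}

\begin{proof}
Section~3 used (P1) only to know that $\nabla_L\in R$ and to prove Lemma~\ref{fox}.
So it applies to $\nabla'$, and gives
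$\nabla'_{\partial F}=\Omega_F=\nabla_{\partial F}$ for every C-complex $F$. Every
colored link bounds a C-complex \cite[Lemma~1]{Cim}; this fact is needed only here,
not for the theorem.
\end{proof}

\end{document}
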